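# The specific heat maximum of a Bose gas in a harmonic oscillator trap of arbitrary anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the specific heat $C$ of $N$ non-interacting bosons in a three-dimensional harmonic trap, in the canonical and grand canonical ensembles. We prove that $C/Nk<12\zeta(4)/\zeta(3)$ for every particle number, temperature and set of frequencies, and we determine exactly which traps approach this bound. For all such traps we find the position and height of the maximum, uniformly in the aspect ratios. The grand canonical maximum is governed by a single polygamma equation, which shows that the formula for a trap of fixed shape fails for a cigar of aspect ratio $\sqrt N$. The canonical maximum obeys a different law. For a trap of fixed shape, the two ensembles already disagree in the leading finite-size shift of the condensation temperature.

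## 1. Introduction

A finite trapped Bose gas has no phase transition, so its condensation temperature must be defined through some feature of a smooth function. Kirsten and Toms [1] chose the maximum of the specific heat. They obtained grand canonical approximations on the cold side of the maximum for a general trap, and located the maximum numerically. They also questioned whether the grand canonical ensemble is adequate.

The standard finite-size shift of the temperature is given in Refs. [2,3], and related expansions of the specific heat in Ref. [4]. Pathria [5] analysed the grand canonical maximum analytically for the isotropic trap. Noronha [6] carried the shift to third order for any fixed shape, using the condensate fraction as the criterion, and noted a loss of accuracy for long cigars. Very long traps are known to condense in two steps [7,8].

The limiting form of the specific heat inside the critical window was found for both ensembles in Ref. [9], and canonical condensate fluctuations are treated in Refs. [10,11]. For a trap of fixed shape, however, the maximum lies a diverging number of window widths from the centre of the window. Its position therefore cannot be read off from a limiting curve.

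The purpose of this paper is to treat the maximum without fixing the shape of the trap, and in both ensembles. We obtain three results.

1. The bulk peak value is a strict upper bound on $C/N$ for every finite system. It is approached if and only if the bulk transition temperature is large compared with the largest level spacing.
2. Under that condition alone, the grand canonical maximum is unique. We give its position and height with errors uniform in the frequencies.
3. Under the same condition, we give the position and height of the canonical maximum.

To our knowledge these results are new, apart from the fixed-shape limit of the second, for which see Ref. [5].

Section 2 gives exact expressions for the specific heat, and Section 3 proves the bound. Section 4 estimates the oscillator sums. Sections 5 and 6 treat the two maxima, and Section 7 discusses the consequences. Two appendices contain the probability estimates needed in the canonical case.

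## 2. The general harmonic oscillator potential

We set $\hbar=k=1$, order the frequencies as $\omega_1\le\omega_2\le\omega_3$, and measure energies from the ground state energy $E_0$. We write
$$x_i=\frac{\omega_i}{T},\qquad v=x_1x_2x_3,\qquad L=\frac1{x_1},\qquad e_\nu=\sum_i\nu_ix_i\quad(\nu\in\mathbb N_0^3),$$
$$T_0=\Big(\frac{N\omega_1\omega_2\omega_3}{\zeta(3)}\Big)^{1/3},\qquad \delta=\frac{\omega_3}{T_0},\qquad \theta=\frac{\zeta(4)}{\zeta(3)}=0.90039\ldots$$
The basic sums are $G_m(j)=\sum_\nu(je_\nu)^me^{-je_\nu}$. In particular
$$G_0(j)=g_j=\prod_i(1-e^{-jx_i})^{-1},\qquad G_1(j)=g_jB_j,\qquad G_2(j)=g_jQ_j,$$
where
$$B_j=\sum_i\frac{jx_i}{e^{jx_i}-1}<3,\qquad Q_j=B_j^2+\sum_i\Big(\frac{jx_i/2}{\sinh(jx_i/2)}\Big)^2<B_j^2+3 .$$

In both ensembles the particle number and the specific heat at fixed $N$ take the form
$$N=\sum_{j\ge1}g_jr_j,\qquad C=\sum_{j\ge1}\frac{r_jG_2(j)}{j}-D,\qquad r_j=u_1\cdots u_j,\tag{2.1}$$
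with $1\ge u_1\ge u_2\ge\dots\ge0$ and $D\ge0$, as we now show.

For the grand canonical ensemble put $a=(E_0-\mu)/T$ and $n_\nu=(e^{a+e_\nu}-1)^{-1}$. Define
$$n^{(p)}_\nu=(-\partial_a)^pn_\nu,\qquad A_{pm}=\sum_\nu e_\nu^mn_\nu^{(p)}=\sum_jj^{p-m}e^{-ja}G_m(j),\qquad \bar e=\frac{A_{11}}{A_{10}} .$$
Keeping $N=A_{00}$ fixed gives $T\,da/dT=\bar e$ and $C=\sum_\nu n^{(1)}_\nu(e_\nu-\bar e)^2$. This is (2.1) with
$$u_i=e^{-a},\qquad D=A_{11}^2/A_{10}.\tag{2.2}$$

The canonical partition functions are generated by $\sum_MZ_Mw^M=\exp\sum_jg_jw^j/j$. One derivative in $w$ gives the familiar recursion for $Z_N$, and two derivatives in $1/T$ give the variance of the energy. The outcome is (2.1) with $r_j=Z_{N-j}/Z_N$, which vanishes for $j>N$, and
$$D=\sum_{j,k\ge1}K_{jk}\frac{G_1(j)G_1(k)}{jk},\qquad K_{jk}=r_jr_k-r_{j+k}.\tag{2.3}$$
Convolution preserves log-concavity [12], so the partition functions of any set of levels are log-concave in the particle number. Hence the $u_i$ are non-increasing and $K_{jk}\ge0$. The recursion for $Z_N$ and $Z_{N-j}$ gives the sum rule
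$$\sum_kg_kK_{jk}=Nr_j-(N-j)r_j=jr_j.\tag{2.4}$$

## 3. An upper bound for the specific heat

**Result 1.** *In either ensemble, for all $N$, $T$ and $\omega_i$, either $C\le10.8\,N$ or*
$$C/N\le12\theta-2(1-u_2)-3(3-B_1).\tag{3.1}$$
*In particular $C/N<12\theta=10.8047\ldots$. Along any sequence of systems, $\sup_TC/N\to12\theta$ if and only if $\delta\to0$.*

We prove the inequality here. The last statement is proved in Sections 4–6.

Put $p=g_1r_1/N$. By (2.1), $C/N\le pQ_1+6(1-p)$, which is at most $10.8$ if $p\le0.8$ or $Q_1\le10.8$. We may therefore assume
$$p>0.8,\qquad B_1^2>7.8,\qquad 3-B_1<0.21 .$$
Let $\gamma=g_1^{-1/3}$. For $\xi>0$ we have $\xi/(e^\xi-1)\le e^{-\xi/2}\le1-\frac12(1-e^{-\xi})$. The inequality of arithmetic and geometric means then gives $\gamma\le\frac23(3-B_1)$.

We need two estimates. The first is
$$D\ge g_1r_1\,pB_1^2(1-u_2).\tag{3.2}$$
In the grand canonical case it follows from $A_{11}\ge g_1r_1B_1$ and $A_{10}=\sum n_\nu(1+n_\nu)\le N/(1-e^{-a})$.

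In the canonical case let $Z'_M=Z_M-Z_{M-1}$ be the partition function of the excited levels. Its own recursion gives
$$M\Big(\frac{Z_M}{Z_{M-1}}-1\Big)=\frac{\sum_{j=1}^M(g_j-1)Z'_{M-j}}{\sum_{j=1}^MZ'_{M-j}} .$$
The right side is an average of the decreasing sequence $g_j-1$. By log-concavity $Z'_{M+1-j}/Z'_{M-j}$ is non-decreasing in $j$. Raising $M$ thus moves the weights towards larger $j$ and cannot increase the average.

Comparing $M=N$ with $M=N-1$ yields $N(u_1-u_2)\ge u_1(1-u_2)$, which also holds for $N=1$. Therefore $K_{11}\ge r_1^2(1-u_2)/N$, and the term $j=k=1$ of (2.3) gives (3.2).

The second estimate is
$$1-r_j/r_1\le(j-1)(1-u_2)+\min\{1,(j\gamma)^3\}.\tag{3.3}$$
It is immediate when $r_j=e^{-ja}$. In the canonical case, sum the identity $r_k-r_{k+1}=(1-u_1)r_k+K_{1k}$ over $k<j$. By (2.4) and the bound $g_j\ge g_1/j^3$, we have $\sum_{k<j}K_{1k}\le r_1/g_j\le r_1(j\gamma)^3$. Since also $1-r_j/r_1\le1$, this proves (3.3).

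Now write $12\theta N-C=\sum_jg_jr_j(12\theta-Q_j/j)+D$. For $j\ge2$ we use $Q_j\le12$ and $g_j\ge g_1/j^3$. Because $\sum_{j\ge1}j^{-3}(\theta-1/j)=0$, we obtain
$$\frac{12\theta N-C}{g_1r_1}\ge12-Q_1+\frac{D}{g_1r_1}-12\sum_{j\ge2}\Big(1-\frac{r_j}{r_1}\Big)\frac{\theta-1/j}{j^3}.$$
Here $12-Q_1\ge9-B_1^2\ge5.79(3-B_1)$, and $D/g_1r_1\ge6.24(1-u_2)$. By (3.3) the subtracted sum is at most
$$12[\theta\zeta(2)-\zeta(3)](1-u_2)+12\int_0^\infty\min(t^{-3},\gamma^3)\,dt\le3.35(1-u_2)+18\gamma^2 .$$
Finally $18\gamma^2\le8(3-B_1)^2\le1.68(3-B_1)$. The right side of the previous inequality is thus at least $2.89(1-u_2)+4.1(3-B_1)$. Multiplying by $g_1r_1>0.8N$ proves (3.1).

As $T\to0$ we have $B_1\to0$, and as $T\to\infty$ we have $u_2\le N/g_1\to0$. So by (3.1), a supremum exceeding $10.8N$ is attained.

## 4. Analytical treatment of the oscillator sums

The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are independent of $N$, $T$ and the frequencies. They may depend on auxiliary fixed numbers $\epsilon,\eta$. Limits are taken along arbitrary sequences of systems, and we pass to subsequences when needed.

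For $x_3\le1$ and $1\le m\le4$,
$$\Big|vG_m(j)-\frac{(m+2)!}{2j^3}\Big|\lesssim\frac{x_3}{j^2}+\frac{x_2x_3}{j}.\tag{4.1}$$
For $jx_3\le1$ this follows by differentiating the product for $g_j$. Otherwise we use $G_m(j)\lesssim g_{j/2}-1$ and $g_j\le\prod_i(1+1/jx_i)$. Consequently the specific heat of the saturated gas, $C_\infty(T)=\sum_jG_2(j)/j$, satisfies
$$vC_\infty\to12\zeta(4),\qquad vT\frac{dC_\infty}{dT}=v\sum_j\frac{G_3(j)-2G_2(j)}j\to36\zeta(4)\qquad(x_3\to0).$$

Suppose that $C/N\to12\theta$ at some sequence of temperatures. By (3.1), $x_3\to0$ and $u_1,u_2\to1$. By (3.3), $r_j\to1$ for each $j$, so $\liminf Nv\ge\zeta(3)$. On the other hand $C+D\le C_\infty$ gives $\limsup Nv\le\zeta(3)$. We conclude that
$$C/N\to12\theta\quad\Longrightarrow\quad T/T_0\to1,\quad\delta\to0,\quad u_1\to1,\quad D=o(N).\tag{4.2}$$
This proves the necessity in Result 1.

From now on $\delta\to0$ and $T\asymp T_0$. Then $N\gtrsim\delta^{-3}$ and $L/N\lesssim\delta^2$. We divide the states into the lowest *band* $(\nu_1,0,0)$ and the remaining *transverse* states, labelled $b$ and $\perp$. Since $g_j^\perp\le2e^{-jx_2}g_j$,
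$$g^\perp_j\lesssim Nj^{-3}(1+j\delta)(1+jx_2)^2e^{-jx_2}\lesssim Nj^{-2}e^{-jx_2/2}.\tag{4.3}$$
The mean and variance of the transverse population at $a=0$ are
$$N_\perp(T)=\sum_jg_j^\perp,\qquad\sigma^2=\sum_jjg_j^\perp,\qquad\text{and we put}\quad y(T)=N-N_\perp(T).$$
Dominated convergence gives $vN_\perp\to\zeta(3)$ and $vT\,dN_\perp/dT\to3\zeta(3)$. Hence
$$dC_\infty/dy=-12\theta+o(1).\tag{4.4}$$
We also have $N+x_2^{-2}\lesssim\sigma^2\lesssim N\ln N$. The inequality $\xi\coth(\xi/2)\le2+\xi$ gives $T\,d\sigma^2/dT\le2\sigma^2+T\,dN_\perp/dT\lesssim\sigma^2$. Thus $\sigma$, like $L$, changes by a factor $1+o(1)$ when $T/T_0\to1$.

For $a\le\frac12$, (4.3) implies
$$N_\perp-A_{00}^\perp\lesssim Na\ln\frac1a,\qquad A^\perp_{10}\lesssim N\ln\frac1a,\qquad A^\perp_{20}\lesssim\frac Na,\qquad A^\perp_{30}\lesssim\frac N{a^2}.\tag{4.5}$$
In the band, with $\psi=\Gamma'/\Gamma$,
$$A^b_{00}=L[\ln L-\psi(aL)]+O(La+1),\qquad A^b_{p0}=L^{p+1}|\psi^{(p)}(aL)|+O(L)\quad(p=1,2,3).\tag{4.6}$$
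The second formula holds because $n^{(p)}$ differs from $p!/\xi^{p+1}$, where $\xi=a+e_\nu$, by $O(\min\{1,\xi^{-2}\})$. For the first, write $(e^\xi-1)^{-1}=\xi^{-1}-(1+\xi)^{-1}+\varphi(\xi)$. The first two terms sum to $L[\psi(aL+L)-\psi(aL)]$, and $\varphi$ has bounded variation and zero integral over $(0,\infty)$.

Finally, the grand canonical value of $a$ satisfies
$$T/T_0\to1\quad\Longrightarrow\quad a\to0,\quad L\ln(1/a)=o(N).\tag{4.7}$$
Indeed, if $a$ stayed away from zero, the band would hold $O(L)$ particles and $Nv$ would stay below $\zeta(3)$. Once $a\to0$, the transverse states hold $N-o(N)$ particles, while $A^b_{00}\ge L\ln(1/a)$.

## 5. The maximum in the grand canonical ensemble

Alzer and Wells [13] proved that $\psi'\psi'''<2\psi''^2$ on $(0,\infty)$. Moreover $s|\psi''(s)|\ge\psi'(s)$, because
$$s\psi'(s)=\int_0^\infty\frac{t/s}{1-e^{-t/s}}\,e^{-t}dt$$
is decreasing. It follows that $H=\psi'^3/|\psi''|$ satisfies $d\ln H/d\ln s\le-1$. Also $H\sim1/(2s^3)$ as $s\to0$ and $H\sim1/s$ as $s\to\infty$. We may therefore define $s$ uniquely by
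$$\frac{\psi'(s)^3}{|\psi''(s)|}=\lambda,\qquad\lambda=\frac{3\zeta(3)^2}{4\zeta(4)}\,\frac{N\omega_1^2}{\omega_2\omega_3}.\tag{5.1}$$
Equivalently, $\lambda=3N^2/(4\theta L^3)$ with $L$ evaluated at $T_0$.

**Result 2.** *There is an absolute constant $\delta_0>0$ such that, for $\delta\le\delta_0$, the grand canonical specific heat attains its global maximum at exactly one temperature $T_m$. With $L=T_m/\omega_1$ and $\Delta=\delta\ln(1/\delta)$, at that temperature*
$$(E_0-\mu)/\omega_1=s\,[1+O(\Delta)],\tag{5.2}$$
$$N-N_\perp(T_m)=L\big[\ln L-\psi(s)+O(\Delta)(1+1/s)\big],\tag{5.3}$$
$$C(T_m)=C_\infty(T_m)-12\theta L\,\frac{\psi'(s)^2}{|\psi''(s)|}\,[1+O(\Delta)].\tag{5.4}$$

First consider $T=(1-\eta)T_0$. The band then holds a number of particles of order $N$, so (4.6) forces $1/a\gtrsim N$ or $\ln(1/a)\gtrsim N/L$. In both cases $A_{10}\gtrsim a^{-2}+L/a\gg N$. Since $A_{11}\le3N$, we get $D=o(N)$ and $C/N\to12\theta(1-\eta)^3$. Hence $\sup_TC/N\to12\theta$, and (4.2) and (4.7) apply at every global maximum. In particular $\bar e=D/A_{11}\to0$ there.

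Let $\partial=T\,d/dT$ at fixed $N$, and define
$$\Phi=\sum n^{(2)}_\nu(e_\nu-\bar e)^2,\qquad\Theta=\sum n_\nu^{(2)}(e_\nu-\bar e)^3 .$$
We have $\partial n_\nu^{(p)}=n_\nu^{(p+1)}(e_\nu-\bar e)$. Differentiating $\sum n^{(1)}_\nu(e_\nu-\bar e)=0$ gives $\partial\bar e=-\bar e+\Phi/A_{10}$. Therefore
$$\partial C=\Theta-2C,\qquad\partial\Theta=\sum n_\nu^{(3)}(e_\nu-\bar e)^4-3\Theta-\frac{3\Phi^2}{A_{10}}.\tag{5.5}$$

By (4.1) and (4.7),
$$A_{11}\sim3N,\qquad A_{12}\sim12\theta N,\qquad A_{23}\sim60\theta N,\qquad A_{22},A_{34}=O(N).$$
Also $A_{21}\le3A_{10}$, so $\bar eA_{21}=O(N)$. Expanding $\Theta$ gives $\partial C=(36\theta+o(1))N-\bar e^3A_{20}$. At a maximum, therefore,
$$\frac{A_{10}^3}{A_{20}}=\frac{3N^2}{4\theta}\,[1+o(1)].\tag{5.6}$$

We next show that the band dominates both sums in (5.6). Put $W=A_{10}/N$. Then $W\to\infty$, and $A_{20}\asymp NW^3$ by (5.6). Splitting the sum over $j$ at $W^3$ and using (4.3),
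$$A_{10}^\perp\lesssim N\ln W+A_{20}/W^3=o(A_{10}).$$
By (4.6) and the inequalities for $\psi$, it follows that $A^b_{20}\gtrsim NW/a$ and $A^b_{30}\gtrsim NW/a^2$. These dominate the transverse contributions (4.5). Equation (5.6) now reads $H(aL)=\lambda[1+o(1)]$, which implies $aL=s[1+o(1)]$.

To obtain the stated errors, we use $H(s)\asymp s^{-1}+s^{-3}$. This gives
$$a\asymp\max\{L^2/N^2,N^{-2/3}\}\lesssim\delta^2,\qquad L+\frac1a\asymp N\sqrt a,\qquad W\asymp a^{-1/2},\qquad\bar e\asymp\sqrt a.\tag{5.7}$$
With these orders, (4.1), (4.5) and (4.6) show that each relative error in the derivation of (5.6) and in the band approximation is $O(\delta+\sqrt a\ln(1/a))=O(\Delta)$. The same is true of the error in $Nv\simeq\zeta(3)$, by the number equation. This proves (5.2).

Equation (5.3) follows from $y=A_{00}^b-(N_\perp-A^\perp_{00})$, together with (4.5), (4.6) and $s\psi'(s)\asymp1+1/s$. For (5.4) we use $C_\infty-A_{12}\lesssim Na$ and
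$$D=\frac{9N^2}{L^2\psi'(s)}[1+O(\Delta)],$$
and eliminate $N^2$ by (5.1).

It remains to prove uniqueness. Since $a$ increases with $T$, the estimates (5.7) hold at every temperature between two global maxima. There $\Theta=O(N)$, $\Phi\ge\bar e^2A_{20}-O(N)$, and $(e_\nu-\bar e)^4\le e_\nu^4+\bar e^4$. The inequality of Ref. [13] gives $A_{30}A_{10}\le(2+o(1))A_{20}^2$. Hence (5.5) yields
$$\partial^2C\le-[1+o(1)]\,\bar e^4A_{20}^2/A_{10}+O(N).$$
The first term has magnitude of order $N/\sqrt a\gg N$, so $\partial^2C<0$. Thus $\partial C$ cannot vanish at both ends of the interval.

## 6. The maximum in the canonical ensemble

Define $T_\perp$ by $N_\perp(T_\perp)=N$. With $L$ and $\sigma$ evaluated at $T_0$, put
$$y_*=\begin{cases}L\ln L+\sigma\sqrt{\ln N},&\sigma\ge L\sqrt{\ln N},\\[4pt]\dfrac{\sigma^2}{2L}+2L\ln\dfrac NL,&\sigma<L\sqrt{\ln N}.\end{cases}\tag{6.1}$$

**Result 3.** *As $\delta\to0$, uniformly in the frequencies, every global maximum $T_m$ of the canonical specific heat satisfies*
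$$\frac{T_m}{T_\perp}=1-[1+o(1)]\frac{y_*}{3N},\qquad C(T_m)=C_\infty(T_\perp)-[12\theta+o(1)]\,y_*.\tag{6.2}$$

Let $\ell=\max(L,\sigma)$, so that $\ell\ll y_*\ll N$. We may assume that the sequence of systems stays in one of two regimes.

- **Regime I:** $L\le N^{3/5}$. Here $y_*\lesssim\ell\ln N$.
- **Regime II:** $L>N^{3/5}$. Here $\sigma\ll L$ and $y_*\sim2L\ln(N/L)$.

We prove two statements for each fixed $0<\epsilon<1$.

**(a)** If $y(T)=(1+\epsilon)y_*$, then $C\ge C_\infty(T)-O(\ell)$.

**(b)** If $T/T_0\to1$, $u_1\to1$ and $y(T)\le(1-\epsilon)y_*$, then $D\gg y_*+|y|$.

These imply the result. Statement (a) gives $\sup_TC/N\to12\theta$, which completes Result 1 and allows us to apply (4.2) at $T_m$. Comparing $C(T_m)\le C_\infty(T_m)-D$ with (a), and using (4.4), we find
$$[12\theta+o(1)]\,[y(T_m)-(1+\epsilon)y_*]+D(T_m)\le O(\ell).$$
This excludes $y(T_m)>(1+2\epsilon)y_*$. By (b) it also excludes $y(T_m)\le(1-\epsilon)y_*$. Since $\epsilon$ is arbitrary, $y(T_m)\sim y_*$. The height is then fixed by (a) and $C\le C_\infty$, and (6.2) follows.

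To prove (a) and (b) we use the standard representation of the canonical gas by independent excited levels (see Refs. [9,10]). Let $X=X_b+X_\perp$ be the total occupation of the excited states at $a=0$. It is a sum of independent geometric variables, with
$$\langle X\rangle=N_\perp+L\ln L+O(L),\qquad\operatorname{Var}X\asymp\ell^2 .$$
Write $f(M)=\Pr(X=M)$ and $P(M)=\Pr(X\le M)$. Then $Z_M\propto P(M)$, so
$$1-u_i=h(N-i+1),\qquad h=f/P .$$

We begin with (a). Let $J=\lceil N/\ell\rceil$. Appendix B shows that
$$h(M)\lesssim\frac\ell N,\qquad h(M-1)-h(M)\lesssim\frac{\ell}{N^2}\qquad(N-2J\le M\le N).\tag{6.3}$$
For $j,k\le J$ it follows that $1-r_j\lesssim j\ell/N$ and
$$K_{jk}\le r_j\sum_{i=1}^k(u_i-u_{i+j})\lesssim jk\,\ell/N^2 .$$
By (4.1), $\sum_{j\le J}G_m(j)\lesssim N$ for $m=1,2$. These indices therefore contribute $O(\ell)$ to
$$C_\infty-C=\sum_j(1-r_j)G_2(j)/j+D .$$
The terms of the first sum with $j>J$ contribute $O(N/J)$, again by (4.1). By symmetry and (2.4), the terms of $D$ with $\max(j,k)>J$ contribute at most
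$$\frac6J\sum_j\frac{G_1(j)}j\sum_kg_kK_{jk}=\frac6J\sum_jG_1(j)r_j\le\frac{18N}J .$$
This proves (a).

For (b) we keep only the first term of (2.3), which gives $D\gtrsim N^2(u_1-u_2)$. Fix a large absolute constant $R$ and distinguish two cases.

Suppose first that $N\ge\langle X\rangle+R\ell$. Chebyshev's inequality provides a point within $O(\ell)$ of the mean at which $f\gtrsim1/\ell$. It also provides a point between $\langle X\rangle+R\ell/2$ and $\langle X\rangle+R\ell$ at which $f\lesssim1/(R^3\ell)$. For large $R$, log-concavity then gives $f(M)/f(M-1)\le1-c/\ell$ for all $M\ge N$, with some $c>0$. Hence
$$u_1-u_2\ge f(N-1)-f(N)\gtrsim\ell^{-2}\Pr(X\ge N).$$
Appendix B shows that in this case
$$\Pr(X\ge N)\gg y_*\ell^2/N^2.\tag{6.4}$$
Since $0\le y\le y_*$ here, (b) follows.

Suppose instead that $N<\langle X\rangle+R\ell$. Let $a$ be the grand canonical parameter at the same $N$ and $T$, and put $V=A_{10}$. Convexity in $a$ gives
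$$N\ge(e^a-1)^{-1}+\langle X\rangle-a\operatorname{Var}X .$$
Thus $1/a\lesssim\ell+a\ell^2$, and so $1/a\lesssim\ell$.

We apply Appendix A to the grand canonical particle number, whose distribution is $\pi(M)\propto Z_Me^{-aM}$. Its hypothesis holds for the following reasons.

- If $a\ge x_1$, the four lowest band states have comparable variances.
- If $a<x_1$, the same is true of the four lowest excited band states. The excited states have total variance $\asymp\ell^2$, and the ground state has variance $O(\ell^2)$.

Equation (A.2) therefore gives $u_1-u_2\gtrsim1/V$, so $D\gtrsim N^2/V$. From (4.5), (4.6) and $1/a\lesssim\ell$,
$$V\lesssim\min\Big\{\ell^2,\ N\ln\frac1a+\frac\ell a\Big\},\qquad y\ge[L-O(Na)]\ln\frac1a.\tag{6.5}$$
If $y<0$, then
$$\frac{|y|V}{N^2}\lesssim a\ln^2\frac1a+\frac\ell N\ln\frac1a\to0 ,$$
by (4.7) when $\ell=L$, and by $1/a\lesssim\sigma$ otherwise. So $D\gg|y|$.

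It remains to show $D\gg y_*$. In regime I, $D\gtrsim N^2/\ell^2\gtrsim N^{4/5}\gg y_*$. In regime II we must have $a>(L/N)^{2-\epsilon}$, since otherwise (6.5) would contradict $y\le(1-\epsilon)y_*$. Then $V\lesssim N(N/L)^{1-\epsilon}$, and $D\gtrsim L(N/L)^\epsilon\gg y_*$. This proves (b).

## 7. Conclusions

We have shown that $12\zeta(4)/\zeta(3)$ is the sharp upper bound on the specific heat per particle in both ensembles. We have also located the maximum in every trap that approaches this bound, namely whenever $\omega_3^2\ll N\omega_1\omega_2$.

To compare with earlier work, fix the shape of the trap, and let $\bar\omega$ and $\omega_g$ be the arithmetic and geometric mean frequencies. The standard expansion [1,6] is
$$N_\perp=\frac{\zeta(3)}v+\frac{\zeta(2)(x_1+x_2+x_3)}{2v}+O(N^{1/3}\ln N),$$
and $\sigma^2\sim N\zeta(2)/\zeta(3)$. Put $c_0=\frac12\zeta(2)\zeta(3)^{-2/3}\,\bar\omega/\omega_g\simeq0.7275\,\bar\omega/\omega_g$. Results 2 and 3 become
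$$\frac{T_m^{\rm gc}}{T_0}=1-\Big[c_0+\frac13\Big(\frac3{2\theta}\Big)^{1/3}\Big]N^{-1/3}+O(N^{-2/3}\ln N),\tag{7.1}$$
$$\frac{T_m^{\rm can}}{T_0}=1-c_0N^{-1/3}-\frac{1+o(1)}3\sqrt{\frac{\zeta(2)}{\zeta(3)}\frac{\ln N}N}.\tag{7.2}$$
For an isotropic trap the coefficients of $N^{-1/3}$ are $1.123$ and $0.728$. The choice of ensemble, raised as a caveat in Ref. [1], thus changes the leading shift of the maximum.

The temperature formula of Ref. [1] contains the condensate fraction at the maximum as an undetermined input. Equation (5.2) determines it for every shape, since the ground state holds about $L/s$ particles.

- For $\lambda\gg1$ this number is $(3N^2/2\theta)^{1/3}$, as for a trap of fixed shape.
- For $\lambda\ll1$ it is $3N^2/(4\theta L^2)$, which is smaller by a factor of order $\lambda^{2/3}$.

The crossover occurs at $\omega_2\omega_3/\omega_1^2\simeq N$, for example in a cigar of aspect ratio $100$ holding $10^4$ atoms. Beyond it, the maximum signals the filling of the lowest band, as in the two-step picture of Ref. [7].

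Several limitations remain. We have not computed $\delta_0$. In the canonical case we have obtained the leading term of $T_\perp-T_m$, without a rate of convergence or a proof of uniqueness. Only the inequality of Result 1 applies when $\delta$ is not small, and interactions have been neglected throughout.

## Appendix A. Sums of geometric variables

Let $Y$ be a sum of independent geometric variables with variances $w_1\ge w_2\ge\dots$, total variance $V\to\infty$, and distribution $\pi$. Assume that $\sum_{k\ge4}w_k\ge cV$ for a fixed $c>0$. Then, uniformly in $M$,
$$\pi(M)\lesssim V^{-1/2},\qquad|\pi(M+1)-\pi(M)|\lesssim V^{-1}.\tag{A.1}$$
If $\langle Y\rangle=N$ is an integer, then also
$$\frac{\pi(N-1)}{\pi(N)}-\frac{\pi(N-2)}{\pi(N-1)}\gtrsim\frac1V.\tag{A.2}$$

To prove this, group the indices modulo four. Each group has variance at least $cV/4$. The modulus of the characteristic function is therefore
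$$\prod_k\big(1+4w_k\sin^2\tfrac\tau2\big)^{-1/2}\le\big(1+cV\sin^2\tfrac\tau2\big)^{-2},$$
and Fourier inversion gives (A.1).

Along a subsequence, $\sqrt{w_k/V}\to c_k$ for each $k$. Then $(Y-N)/\sqrt V$ converges in law to a centred Gaussian, possibly degenerate, plus independent centred exponential variables of scales $c_k$. The limit has a log-concave density $\rho$, which is positive at its mean $0$.

By the bound above and dominated convergence, $\rho$ is twice continuously differentiable, and the rescaled differences of $\pi$ up to second order converge to its derivatives. Thus $V$ times the left side of (A.2) tends to $-(\ln\rho)''(0)$. We must show that this is positive.

This is clear in the purely Gaussian case. Otherwise, separating one exponential variable gives $\rho(\xi)=e^{-\xi/c_1}\int_{-\infty}^\xi F$, with $F$ log-concave and $F(0)>0$. We need
$$F'(0)\int_{-\infty}^0F<F(0)^2 .$$
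This is trivial if $F'(0)\le0$. If $F'(0)>0$, integrate the bound $F(\xi)\le F(0)e^{\xi F'(0)/F(0)}$. Equality would make $F$ exactly exponential on the negative half-line. That is impossible, because the left tail of the limiting law has all exponential moments.

## Appendix B. Tail estimates for the excited population

We prove (6.3) and (6.4). Put $q=e^{-x_1}$. The band has partition functions $Z^b_m=\prod_{i\le m}(1-q^i)^{-1}$. Hence $\Pr(X_b\le m)=\prod_{i>m}(1-q^i)$, and
$$\Pr(X_b\ge m)\gtrsim\min\{1,Le^{-m/L}\}.\tag{B.1}$$

### Regime II

Here $x_2\gtrsim L/N\gg x_1$ and $x_1\sigma\to0$. Consequently $\langle e^{x_1X_\perp}\rangle\lesssim e^{x_1N_\perp}$.

Removing the ground state multiplies $Z_m^b$ by $q^m$. Therefore
$$h(M)=q^M\,\frac{\sum_mq^{-m}Z^\perp_mZ^b_{M-m}}{\sum_mZ^\perp_mZ^b_{M-m}} .$$
Since $Z^b$ is log-concave, the quotient increases with $M$. Since $Z^b$ is increasing, the quotient is at most $\langle e^{x_1X_\perp}\rangle$. It follows that
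$$h(M)\lesssim e^{-(M-N_\perp)/L},\qquad h(M-1)-h(M)\le x_1h(M-1).$$
When $y=(1+\epsilon)y_*$ we have $e^{-y/L}\le L^2/N^2$. As $J\ll L$, this gives (6.3).

For (6.4), combine $\Pr(X_\perp\ge N_\perp-2\sigma)\ge\frac34$ with (B.1). In the case considered $Le^{-y/L}\lesssim1$, so
$$\Pr(X\ge N)\gtrsim Le^{-y/L}\ge\frac{L^3}{N^2}\Big(\frac NL\Big)^\epsilon\gg\frac{y_*L^2}{N^2}.$$

### Regime I

With parameters evaluated at $T_0$, define
$$z_*=y_*-L\ln L,\qquad t_*=\min\{x_1,z_*/\sigma^2\},\qquad I=t_*z_*-\tfrac12\sigma^2t_*^2 .$$
Then
$$z_*\asymp y_*,\qquad t_*\ell\lesssim\sqrt{\ln N},\qquad I\sim\ln(N^2/\ell^3)\gtrsim\ln N.\tag{B.2}$$
Indeed, in the first line of (6.1), $I=\frac12\ln N$ and $\ell=N^{1/2+o(1)}$. In the second line, $\ell=LN^{o(1)}$, and $I=\ln(N^2/L^3)$ whenever $t_*=x_1$. The remaining possibility $t_*<x_1$ requires $\sigma^2\sim L^2\ln N$, where the two lines agree asymptotically.

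Let $\Lambda_\perp(t)=\ln\langle e^{t(X_\perp-N_\perp)}\rangle$. For $0\le t\le(1-\eta)t_*$, (4.3) gives
$$\Lambda_\perp'''(t)=\sum_jj^2e^{jt}g_j^\perp\lesssim N\ln N+\frac1{x_1x_2^2}.$$
We integrate this using $t\le x_1\le x_2$, $t\lesssim\sqrt{\ln N/N}$ and $\sigma^2\gtrsim N+x_2^{-2}$. The result is
$$\Lambda_\perp=\tfrac12\sigma^2t^2+O(1),\qquad\Lambda'_\perp=\sigma^2t+O(\sigma),\qquad\Lambda_\perp''\lesssim\sigma^2.\tag{B.3}$$
The band adds only $O(t^2L^2)=O(1)$ to the centred cumulant generating function $\Lambda$ of $X$.

To prove (6.3), take $t=(1-\eta)t_*$ and write
$$f(M)=e^{\Lambda(t)-t(M-\langle X\rangle)}\pi_t(M).$$
The tilted law $\pi_t$ is again a sum of geometric variables, with variance $\gtrsim\ell^2$. Its four lowest excited band states have comparable variances, so (A.1) applies.

In the range of (6.3) we have $M-1-\langle X\rangle\ge(1+\epsilon/2)z_*$. The exponential factor is then at most
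$$\exp[-(1-\eta)(1+\epsilon/2)I+o(\ln N)]\le N^{-c}\ell^3/N^2$$
for some $c>0$, provided $\eta$ is small. Hence $f(M)\lesssim\ell^2/N^2$ and $|f(M)-f(M-1)|\lesssim\ell/N^2$. Chebyshev's inequality gives $P(M-1)\ge\frac12$, and $\ell^3\le N^2$, so (6.3) follows.

To prove (6.4), put $t=(1-\epsilon/2)t_*$ and $z'=(1-\epsilon/2)(z_*-\sigma^2t_*)\ge0$. Apply Chebyshev's inequality to $X_\perp$ tilted by $e^{tX_\perp}$. By (B.3), for a sufficiently large constant $R'$,
$$\Pr(X_\perp\ge N_\perp+\sigma^2t-R'\sigma)\ge\exp\big[-\tfrac12\sigma^2t^2-O(\sqrt{\ln N})\big].$$
By (B.1), $\Pr(X_b\ge L\ln L+z')\gtrsim e^{-z'/L}$. When $y\le(1-\epsilon)y_*$, these two independent events together imply $X\ge N$.

Since $I=\frac12\sigma^2t_*^2+(z_*-\sigma^2t_*)/L$ at $T_0$, we obtain
$$\Pr(X\ge N)\ge\exp[-(1-\epsilon/2)I-o(\ln N)]\ge N^{c}\ell^3/N^2$$
for some $c>0$. As $y_*\lesssim\ell\ln N$, this proves (6.4).
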